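\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SLC}{\mathrm{SL}(3,\mathbb{C})}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[Mean convex structures on spin manifolds]{Mean convex closed $\SLC$-structures on spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
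We prove that every closed spin $6$-manifold carries a strictly mean convex closed $\SLC$-structure, in any homotopy class and any cohomology class. We also show that this structure can be chosen to underlie a real analytic double half-flat $\SU(3)$-structure. In particular, all the restrictions found by Fino and Salvatore for invariant mean convex structures on nilmanifolds disappear once invariance is dropped.
\end{abstract}

\maketitle

\section{Introduction}

A real $3$-form $\rho$ on an oriented $6$-manifold is \emph{definite} if it is the real part of a complex volume form $\rho+i\hat\rho$ for an almost complex structure $J_\rho$ inducing the orientation. Both $J_\rho$ and $\hat\rho$ are determined by $\rho$ \cite{Hitchin}. Definite forms are the same thing as $\SLC$-structures, and they exist exactly when the manifold is spin. If $d\rho=0$, then $d\hat\rho$ has type $(2,2)$. Following Donaldson \cite{Donaldson}, a closed $\SLC$-structure is \emph{mean convex} if $d\hat\rho$ is semi-positive and nowhere zero, and \emph{strictly mean convex} if $d\hat\rho$ is positive. The reason for the name is that, whenever such a form is the boundary value of a torsion-free $\mathrm G_2$-structure, the boundary has positive mean curvature.

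An $\SU(3)$-structure is a pair $(\omega,\rho)$, where $\rho$ is definite and $\omega$ is a positive $(1,1)$-form with $\rho\wedge\hat\rho=\frac23\omega^3$. It is \emph{half-flat} if $d\rho=0$ and $d\omega^2=0$. A half-flat structure is \emph{double} if
\[
d\hat\rho=\nu_0\,\omega^2
\]
for a constant $\nu_0$, which for us is always positive. Double structures are strictly mean convex, and nearly K\"ahler structures are the best known examples.

Closed $\SLC$-structures satisfy an $h$-principle \cite{Donaldson,Mayther}. Mean convexity is a stronger requirement: by Stokes' theorem, on a closed manifold it is incompatible with $J_\rho$ being tamed by a symplectic form \cite{Donaldson}. Its existence has mostly been studied under symmetry assumptions. Among the $34$ nilpotent Lie algebras of dimension six, Conti \cite{Conti} showed that $24$ admit half-flat structures, and Chiossi and Swann \cite{ChiossiSwann} determined those with double structures. Fino and Salvatore \cite[Theorems A and B]{FinoSalvatore} proved that exactly $28$ admit mean convex closed $\SLC$-structures, and exactly $16$ admit mean convex half-flat structures. These results settle the existence of \emph{invariant} structures on nilmanifolds.

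Here we solve the existence problem on all closed manifolds, with no symmetry assumption and with strict positivity.

\begin{theoremA}
A closed oriented $6$-manifold $M$ admits a strictly mean convex closed $\SLC$-structure if and only if it is spin. More precisely, every definite $3$-form on $M$ is homotopic to a strictly mean convex closed one, whose class in $H^3(M,\R)$ can be prescribed arbitrarily.
\end{theoremA}

The closest general result we know is due to Coelho, Placini and Stelzig \cite{CPS}: every spin $6$-manifold has an almost complex structure whose Nijenhuis tensor has maximal rank. The structures $J_\rho$ of Theorem A have this property. Their proof uses the ampleness of the rank condition, and the positivity of $d\hat\rho$ is not an ample condition.

On a Lie algebra, a strictly mean convex structure gives a double one after rescaling \cite[Section 3]{FinoSalvatore}. On a manifold the same argument only produces a function $\nu_0$, and making it constant is a fully nonlinear equation. We show that this equation can always be solved.

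\begin{theoremB}
Let $\rho$ be a strictly mean convex closed $\SLC$-structure on a closed $6$-manifold. Then there are real analytic double half-flat structures $(\omega',\rho')$ with $\rho'$ cohomologous to $\rho$ and arbitrarily $C^0$-close to it.
\end{theoremB}

To our knowledge, even the existence of a half-flat structure on every closed spin $6$-manifold was not known. The two theorems give the following.

\begin{corollaryC}
Let $M$ be a closed spin $6$-manifold, for instance any $6$-dimensional nilmanifold. Every class in $H^3(M,\R)$ is represented by the $3$-form of a double half-flat structure. Moreover, $M$ embeds as a hypersurface of constant positive mean curvature in a (not necessarily complete) $7$-manifold with a torsion-free $\mathrm G_2$-structure.
\end{corollaryC}

This applies in particular to the torus, and to the nilmanifolds of all the other Lie algebras excluded in \cite{Conti,FinoSalvatore}.

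The idea behind Theorem A is to let $\rho$ rotate rapidly across a family of hypersurfaces. This makes two eigenvalues of $d\hat\rho$ large and positive. The third is governed by a Laplacian along the complex tangent planes of the hypersurfaces, and the maximum principle obstructs making it large. We get around this with a local model in which two consecutive turns of the rotation are joined through a neck. From far away the neck looks like a pole of a Green function, and a dense array of such poles supplies the missing positivity.

Several ingredients are adapted from other subjects. The insertion of a full turn resembles the Lutz twist \cite{Lutz}. The use of many copies of one local model is inspired by Lohkamp \cite{Lohkamp}, and their collective effect is analogous to the ``strange term'' of Cioranescu and Murat \cite{CM}. We smooth corners in the spirit of \cite{Miao} and \cite[Proposition 2]{Donaldson}, and we use the colouring argument of \cite{DonaldsonSymp}. The proof of Theorem B starts from oscillations of Nash type \cite{Nash}.

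Section \ref{sec:prelim} contains two criteria for strict mean convexity. The local model is built in Section \ref{sec:neck}. Theorem A is proved in Section \ref{sec:A}, and Theorem B and Corollary C in Section \ref{sec:B}.

\section{Preliminaries on definite forms and hypersurfaces}\label{sec:prelim}

For the linear algebra used here see \cite[Section 2]{Donaldson} and \cite[Section 1]{DL}. Given a real covector $\xi$, let $\xi^c$ be the real covector such that $\xi+i\xi^c$ has type $(1,0)$, and put $d^cf=(df)^c$. A closed definite form $\rho$ determines a Hermitian form $Q_\rho$ on the cotangent bundle by
\[
\xi\wedge\xi^c\wedge d\hat\rho=\tfrac14\,Q_\rho(\xi)\,\rho\wedge\hat\rho .
\]
We compute $\det Q_\rho$ in a basis of $(1,0)$-forms whose product is $\rho+i\hat\rho$. Strict mean convexity means $Q_\rho>0$. This condition is $C^1$-open among closed forms, and it is preserved when $\rho$ is multiplied by a positive constant.

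If $\sigma$ is a real $(1,1)$-form, the derivative of the algebraic map $\rho\mapsto\hat\rho$ in the direction $\xi\wedge\sigma$ is $\xi^c\wedge\sigma$ \cite[formula (4)]{Donaldson}. Hence, for the standard form $\rho_0$ on $\C^3$ and a real $(1,1)$-form $b$,
\begin{equation}\label{eq:lin}
\rho=\rho_0+\ell\,db\quad\Longrightarrow\quad d\hat\rho=\ell\,dd^cb+O(\ell^2).
\end{equation}

On $\R^4$, with coordinates $y^i$ and Laplacian $\Delta=\sum\partial_i^2$, set
\begin{gather*}
\omega_1=dy^{13}-dy^{24},\qquad \omega_2=dy^{14}+dy^{23},\qquad \omega_3=dy^{12}+dy^{34},\\
a_s=\cos s\,\omega_2+\sin s\,\omega_3,\qquad a_s'=\partial_sa_s .
\end{gather*}
If $(dy^1,\dots,dy^4,\tau,\theta)$ is a positive coframe, then
\begin{equation}\label{eq:normal}
\rho=\theta\wedge\omega_1+\tau\wedge a_s\quad\text{is definite, with}\quad
\hat\rho=\theta\wedge a_s-\tau\wedge\omega_1,\quad \tau^c=\theta,
\end{equation}
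and $(a_s'+\tau\wedge\theta,\rho)$ is an $\SU(3)$-structure. Indeed, for $s=0$ we have $\rho+i\hat\rho=(\theta-i\tau)\wedge(\omega_1+i\omega_2)$, and the general case follows by a rotation of $\R^4$.

Along a hypersurface $Y=\{t=0\}$ write a closed definite form as $\rho=\psi+dt\wedge\alpha$, with $\psi$ and $\alpha$ forms on $Y$. Then $\psi=\theta\wedge\beta$ with $dt\wedge\theta\wedge\beta^2>0$. The distribution $H=\ker\theta=TY\cap J_\rho TY$ depends only on $\psi$, and so do $\theta$ and $\beta|_H$ up to positive factors. We orient $H$ by $\beta^2$ and use the wedge product as an inner product of signature $(3,3)$ on $\Lambda^2H^*$. The equation $d\psi=0$ shows that $L=d\theta|_H$ is orthogonal to $\beta$.

For fixed $\psi$, the form $\psi+dt\wedge\alpha$ is definite exactly when the component of $\alpha|_H$ orthogonal to $\beta$ has positive square. Let $a$ be the positive multiple of this component with $a^2=\beta^2$. By \eqref{eq:normal}, the form $\beta+ia$ has type $(2,0)$ on $H$, and $\hat\rho|_Y=\theta\wedge a$. Consequently
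\begin{equation}\label{eq:Qdt}
Q_\rho(dt)\ \text{ is a positive multiple of }\ (L\wedge\alpha|_H)/\beta^2 .
\end{equation}

\begin{definition}
A path of $2$-forms $\alpha$ on $Y$ is \emph{positive} (for $\psi$) if all the forms $\psi+dt\wedge\alpha$ are definite and the velocity $\dot a$ is a positive $(1,1)$-form on $H$, for the complex structure defined by $\beta+ia$.
\end{definition}

This is an open condition, and the model example is the path $a_s$, with $\beta=\omega_1$. Along a positive path,
\begin{equation}\label{eq:rank2}
dt\wedge\dot{\hat\rho}=dt\wedge\theta\wedge\dot a
\end{equation}
is a semi-positive $(2,2)$-form. The null space of the corresponding Hermitian form is exactly the complex line spanned by $dt$.

\begin{lemma}\label{lem:corner}
Let $\rho_-$ and $\rho_+$ be strictly mean convex closed forms on $Y\times[-c,0]$ and $Y\times[0,c]$. Suppose that $\rho_\pm=\psi+dt\wedge\alpha_\pm$ at $t=0$, and that the segment from $\alpha_-$ to $\alpha_+$ is a positive path. Write the resulting piecewise smooth form $\rho$ as $\psi+db$, where $b=\int_0^t\iota_{\partial_t}\rho$, and put
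\[
\rho^\eps=\psi+d\bigl(b+\chi(t)(b*\varphi_\eps-b)\bigr).
\]
Here $\chi$ is an even cut-off function supported in $(-c,c)$ and equal to $1$ near $0$, and $\varphi_\eps(t)=\eps^{-1}\varphi(t/\eps)$ is an even mollifier, positive exactly on $(-\eps,\eps)$. Then, over any compact subset of $Y$, the smooth closed form $\rho^\eps$ is strictly mean convex for small $\eps$.
\end{lemma}

\begin{proof}
For $|t|\ge\eps$ the form $\rho^\eps$ is $C^1$-close to $\rho_\pm$. For $|t|\le\eps$ put $u=\int_{-\eps}^t\varphi_\eps$. Up to $O(\eps)$, the $1$-jet of $\rho^\eps$ is that of $(1-u)\rho_-+u\rho_+$ at $t=0$, with $u$ treated as a constant, except for an additional term $\varphi_\eps(t)\,dt\wedge(\alpha_+-\alpha_-)$ in $\partial_t\rho^\eps$. Since $d\hat\rho$ is linear in the first derivatives of $\rho$,
\[
Q_{\rho^\eps}=Q_u+\varphi_\eps(t)\,\Pi+O(\eps),
\]
where $Q_u$ is the Hermitian form of the interpolated jet. By \eqref{eq:rank2}, $\Pi$ is semi-positive, and uniformly positive on a complement of the complex line of $dt$.

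If $u$ is near $0$ or $1$, then $Q_u>0$ and we are done. For the remaining values of $u$ we have $\varphi_\eps(t)\to\infty$ uniformly, so it suffices to know that $Q_u(dt)>0$. This follows from \eqref{eq:Qdt}, because $L\wedge\alpha|_H$ is linear in $\alpha$.
\end{proof}

The second criterion concerns families of plane curves. If a curve $(T,W)$ has positive curvature, we can parametrize it by its tangent angle $s$. It is then recovered from its \emph{support function} $h=\langle(T,W),\mathbf n\rangle$, where $\mathbf n=(\sin s,-\cos s)$, by
\begin{equation}\label{eq:support}
(T,W)=h\,\mathbf n+h_s\,\mathbf n',\qquad\text{that is,}\qquad T\omega_2+W\omega_3=h_sa_s-ha_s' .
\end{equation}
Its speed is $h+h_{ss}$.

\begin{lemma}\label{lem:curves}
On $\R^4\times\R^2$, with positive coordinates $(y,t,z)$, let $\Theta$ be the sum of $dz$ and a $1$-form on $\R^4$, with $d\Theta\wedge\omega_1=0$. Let $t\mapsto(T,W)(y,t)$ be a family of immersed plane curves. Then
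\begin{equation}\label{eq:ansatz}
\rho=\Theta\wedge\omega_1+dT\wedge\omega_2+dW\wedge\omega_3
\end{equation}
is closed and definite. If it is strictly mean convex, the curves have positive curvature. If the curves have positive curvature and support function $h(y,s)$, then in an adapted coframe
\begin{equation}\label{eq:diag}
Q_\rho=\operatorname{diag}\Bigl(*(d\Theta\wedge a_s)-\Delta h,\ \frac1{h+h_{ss}},\ \frac1{h+h_{ss}}\Bigr),
\end{equation}
where $*$ is the Hodge operator of $\R^4$.
\end{lemma}

\begin{proof}
For a $2$-form $\sigma$ on $\R^4$, define $I_\sigma$ on covectors by $I_\sigma\xi\wedge\omega_1=\xi\wedge\sigma$. For example, $I_{\omega_2}dy^1=-dy^2$, $I_{\omega_2}dy^2=dy^1$ and $I_{\omega_3}dy^1=dy^4$. By symmetry,
\[
I_{a_s}^2=-1,\qquad \xi\wedge I_{a_s}\xi\wedge a_s=0,\qquad \xi\wedge I_{a'_s}\xi\wedge a_s=|\xi|^2dy^{1234}.
\]
Write $\partial_t(T,W)=\lambda(\cos s,\sin s)$ with $\lambda>0$. Then $\rho$ has the form \eqref{eq:normal}, with $\tau=\lambda\,dt$ and $\theta=\Theta+I_{\omega_2}d_yT+I_{\omega_3}d_yW$. The only term of $d\hat\rho$ containing $dt\wedge\theta$ is $(\partial_ts)\,dt\wedge\theta\wedge a_s'$. So $Q_\rho(dy^i)=\partial_ts/\lambda$ is the curvature of the curve.

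If the curvature is positive, take $t=s$. Then $\lambda=h+h_{ss}$ and
\[
\theta=\Theta+I_{a_s}d_yh_s-I_{a_s'}d_yh,\qquad \partial_s\theta=I_{a_s}d_y\lambda .
\]
We obtain
\[
d\hat\rho=d_y\theta\wedge a_s+ds\wedge\theta\wedge a_s'+ds\wedge(\partial_s\theta\wedge a_s+d_y\lambda\wedge\omega_1).
\]
The last bracket vanishes because $I_{a_s}^2=-1$, and the first term equals $d\Theta\wedge a_s-\Delta h\,dy^{1234}$.
\end{proof}

When $\Theta=dz$ and the curve does not depend on $y$, this is a case of \cite[Section 2.3, Example 3]{Donaldson}. For any function $h(y,s)$ we denote by $\rho_h$ the closed form given by \eqref{eq:support} and \eqref{eq:ansatz} with $\Theta=dz$.

\section{Mean convexity near a neck}\label{sec:neck}

All the objects in this section are invariant under translation in $z$, and compactness is understood modulo these translations. We write $x=|y|^{-2}$, a harmonic function on $\R^4\setminus\{0\}$.

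\begin{proposition}\label{prop:neck}
There exist numbers $0<2s_0<s_1<\pi/2$, smooth functions $h_0(s)$ on $\R$ and $\eta(y,s)$ on $\R^4\times\R$, and a $2$-form $b_0$ supported in the interior of the \emph{core}
\[
\mathcal K=\{(y,s,z):\ |y|\le3,\ s_1\le s\le4\pi-s_1\},
\]
with the following properties.
\begin{itemize}
\item[(i)] $h_0+h_0''>0$. The curve $(T_0,W_0)$ with support function $h_0$ satisfies $T_0(s+2\pi)=T_0(s)+2$, and $W_0$ is even and $2\pi$-periodic.
\item[(ii)] $\eta(y,4\pi-s)=\eta(y,s)$, and $\eta=0$ for $s\le2s_0$. For $|y|\ge3$ we have $\eta=E(x,s)$, where $E$ is smooth up to $x=0$ and $E(0,s)=0$.
\item[(iii)] Let $h=h_0+\eta$. The form $\rho_h+db_0$ is strictly mean convex on $\mathcal K$. Outside $\mathcal K$ we have $\Delta\eta\le0$, and $h+h_{ss}$ has a positive lower bound.
\item[(iv)] The function $m(s)=E_x(0,s)$ satisfies $m(s)<\sin s$ for $0<s\le2\pi$.
\end{itemize}
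\end{proposition}

\begin{proof}
Fix a smooth function $\chi_0\colon\R\to[0,1]$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Fix $0<\mu<\frac14$ with $\mu|\chi_0''|<1$. Two more small constants, $\kappa$ and then $\ell$, will be chosen below.

\smallskip
\emph{Step 1: a hypersurface and its two sides.}
We start from $\rho_0=dz\wedge\omega_1+dt\wedge\omega_2$ on $\{|t|\le2\}\subset\C^3$. Let $X(t)$ be smooth, even and concave, with $X''(0)<0$ and $X=1-|t|$ for $|t|\ge\frac14$. The hypersurface $\Sigma=\{x=X(t)\}$ separates $U_+=\{x\le X(t)\}$ from the closure $U_-$ of its complement. We coorient $\Sigma$ towards $U_+$. Its part in $\{x\le\frac34\}$ consists of a lower sheet $t=x-1$ and an upper sheet $t=1-x$.

Put $\phi=-(1+|y|^2)^{-1}=-x/(1+x)$, so that $\Delta\phi=8(1+|y|^2)^{-3}$. Define
\[
b=\bigl(\tfrac12t^2+2\min(x,X)+\mu\phi\bigr)\,\omega_3+v\,dt\wedge dz,
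\]
where $v=-\frac12X''\,(|y|^2-1/X)$ on $U_-\cap\{|t|\le\frac14\}$ and $v=0$ elsewhere. This $(1,1)$-form is continuous, and smooth on each of $U_\pm$. Since $\Delta x=0$ and $dd^c|y|^2=4\omega_3$, on both sides
\[
dd^cb=\mu\,\Delta\phi\,dy^{1234}+dt\wedge dz\wedge\omega_3>0 .
\]
By \eqref{eq:lin}, $\rho_0+\ell\,db$ is strictly mean convex on $U_\pm\cap\{|y|\le2\}$ for small $\ell$.

\smallskip
\emph{Step 2: inserting a turn along $\Sigma$.}
Let $\psi,\theta,\beta,H,L,a$ be the data induced by $\rho_0$ on $\Sigma$, with $\theta=d^c(X-x)$. Then $L$ is a positive multiple of the restriction to $H$ of $dd^c(\log|y|^2+\log X)$. It is positive on the complex line $y^\perp\subset\C^2$. It is negative on the line $H\cap(\C y\oplus\C\partial_t)$, because $(\log X)''<0$. So $L$ is an indefinite $(1,1)$-form:
\[
L^2<0,\qquad L\wedge\beta=L\wedge a=0 .
\]
Choose $2$-forms $\alpha_2,\alpha_3$ on $\Sigma$ such that $\alpha_2|_H=a$, and $\alpha_3|_H$ is a positive $(1,1)$-form orthogonal to $L$ with square $\beta^2$. This is possible because the positive $(1,1)$-forms orthogonal to $L$ make up a non-empty convex cone. As $x$ is harmonic, for $x\le\frac12$ we may take $(\alpha_2,\alpha_3)=(\omega_2,\omega_3)$ on the lower sheet and $(\alpha_2,\alpha_3)=(-\omega_2,\omega_3)$ on the upper one. The path $\tilde a_s=\cos s\,\alpha_2+\sin s\,\alpha_3$ is positive.

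For $s\in I=[\frac\pi4,\frac{7\pi}4]$ let
\[
k(s)=1-\cos\bigl(\tfrac43(s-\tfrac\pi4)\bigr).
\]
Then $k=k'=0$ on $\partial I$, $k+k''>0$ and $k(2\pi-s)=k(s)$. Moreover $k\ge\frac12$ wherever $\cos s\le0$. Let $u=3(3-x-x^2)$, which is positive on $\Sigma$, and let $\chi\ge0$ be a smooth function on $\Sigma$ which is positive exactly where $x>\frac12$. On the \emph{layer} $\Sigma\times I$ define
\[
\rho_\ell=\psi+\ell\,dB,\qquad B=b|_\Sigma+u\,(k'\tilde a_s-k\tilde a_s')-\kappa s\,d(\chi\theta).
\]
We have
\begin{equation}\label{eq:tilt}
\partial_sB|_H=u\,(k+k'')\,\tilde a_s-\kappa\chi L .
\end{equation}
On both boundary components of the layer, $\rho_\ell$ restricts to $\psi+\ell\,d(b|_\Sigma)$. So we may glue $U_-$ to $\Sigma\times\{\frac\pi4\}$ and $U_+$ to $\Sigma\times\{\frac{7\pi}4\}$. In the layer we use $\ell s$ as collar coordinate. In $U_\pm$ we use a thin collar of $\Sigma$ contained in $\{|t|<\frac54\}$, generated by $\pm\partial_t$ where $x\le\frac12$.

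For $\kappa=\ell=0$ the path $\partial_sB$ is positive. So are the segments at the two corners, which turn $a$ from $\tilde a_0$ to $\tilde a_{\pi/4}$ and from $\tilde a_{7\pi/4}$ to $\tilde a_{2\pi}$. Fix $\kappa>0$ so small that these three paths remain positive over the compact set $\Sigma\cap\{x\ge\frac14\}$, for all small $\ell$.

\smallskip
\emph{Step 3: the region $x\le\frac12$.}
Here the glued form is of type \eqref{eq:ansatz}, with $\Theta=dz$, for a piecewise smooth curve which depends on $y$ only through $x$. The curve is symmetric about the axis $T=0$. Its first half has tangent angle in $[0,2\pi]$ and consists of three arcs:
\begin{itemize}
\item the parabola $\bigl(t,\ \ell(\frac12(t+2)^2+\mu\phi)\bigr)$, for $-2\le t\le x-1$;
\item a loop, for $s\in I$, with support function
\[
(x-1)\sin s-\ell F(x)\cos s+\ell u(x)k(s),\qquad F=\tfrac12(1+x)^2+\mu\phi;
\]
\item the parabola $\bigl(t,\ \ell(\frac12t^2+2x+\mu\phi)\bigr)$, for $x-1\le t\le0$.
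\end{itemize}
At each corner the tangent angle increases by $\frac\pi4+O(\ell)$. These formulas are smooth up to $x=0$, and the support function $h(x,s)$ satisfies
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
 & -h_{xx}/\ell & (\sin s-h_x|_{x=0})/\ell\\ \hline
\text{parabolas} & 2\mu(1+x)^{-3}\cos s & (t+2-\mu)\cos s\\
\text{loop} & F''\cos s+6k & (1-\mu)\cos s+3k
\end{array}
\end{equation}
Since $1\le F''\le2$, all four entries are positive, except for the upper right one when $t+2\le\mu$. As $\Delta h=|dx|^2h_{xx}$, Lemma \ref{lem:curves} shows that every piece is strictly mean convex for $x\le\frac12$.

\smallskip
\emph{Step 4: the rest of the layer.}
Consider the compact part $\{x\ge\frac14\}$ of the layer, and use $\tau=\ell\,ds$ as the transverse element of a coframe. The coefficients of
\[
\rho_\ell=(\psi+\ell\,d_\Sigma B)+\tau\wedge\partial_sB
\]
are smooth up to $\ell=0$, where they still describe a definite form. The only term of $d\hat\rho_\ell$ which is singular in $\ell$ is $\ell^{-1}\tau\wedge\partial_s\hat\rho_\ell$. By \eqref{eq:rank2}, in a complex basis beginning with $\tau$,
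\[
Q_{\rho_\ell}=\begin{pmatrix}q&\mathbf v\\ \mathbf v^*&\ell^{-1}C\end{pmatrix},
\]
where $q,\mathbf v,C$ are smooth up to $\ell=0$ and the $2\times2$ matrix $C$ is positive definite. It is therefore enough to show that the smooth function
\[
\ell^2\det Q_{\rho_\ell}=q\det C+O(\ell)
\]
is positive for small $\ell>0$.

By \eqref{eq:Qdt} and \eqref{eq:tilt}, its value at $\ell=0$ is a positive multiple of $-\kappa\chi L^2/\beta^2$. This is non-negative, and vanishes only where $x\le\frac12$. There, by \eqref{eq:diag}, the function equals $-|dx|^2h_{xx}/(u(k+k''))^2$, whose $\ell$-derivative is positive by \eqref{eq:table}. The claim follows by compactness. We now fix $\ell$.

\smallskip
\emph{Step 5: smoothing.}
Apply Lemma \ref{lem:corner} at both corners, with the same cut-off function and mollifier. The result is strictly mean convex over $\{x\ge\frac14\}$. Where $x\le\frac12$, the operation simply smooths the curves $(T,W)$.

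To treat the non-compact region $x\le\frac14$, regard $x\in[0,\frac14]$ for a moment as the coordinate $y^1$ instead of $|y|^{-2}$. By Lemma \ref{lem:curves}, strict mean convexity has the same meaning in both interpretations: the curves have positive curvature and $h_{xx}<0$. In the new interpretation everything is invariant in $y^2,y^3,y^4,z$, so Lemma \ref{lem:corner} applies uniformly. We obtain a smooth support function $h$ on $[0,\frac14]\times[0,4\pi]$ with
\[
h+h_{ss}>0,\qquad h_{xx}<0,\qquad h(x,4\pi-s)=h(x,s).
\]
For $x=0$, the first half of the curve is also symmetric about $T=-1$. Hence $h_0=h(0,\cdot)$ extends to a function on $\R$ satisfying (i).

We check that the inequality $h_x<\sin s$ at $x=0$ survives near the corners of the first half. It reads $\langle V-(1,0),\mathbf n\rangle<0$, where $V=\partial_x(T,W)$ is computed with the collar coordinate fixed. The vector $V$ is continuous across the corner, so the smoothing changes it by a uniformly small amount. The new normals stay close to the arc, of length less than $\pi$, between the two one-sided normals. The inequality is linear in $\mathbf n$ and holds at both ends of this arc by \eqref{eq:table}. It therefore persists for a sufficiently fine mollifier.

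\smallskip
\emph{Step 6: coordinates and cut-off.}
Absorbing the layer into a collar, identify the glued manifold with $\{|t|\le2\}$, preserving $y$ where $x\le\frac12$. The tangent angle $s$ is defined on $\{|y|\ge2\}\cup\{|t|\ge\frac54\}$. It satisfies $\partial_ts>0$, and does not depend on $y$ when $|t|\ge\frac54$. Take a convex combination, with coefficients depending on $y$, of $s$ and its restriction to one distant $t$-line. This gives a global function, still denoted by $s$, which has $\partial_ts>0$ and is unchanged on $\{|y|\ge\frac52\}\cup\{|t|\ge\frac54\}$. We use $(y,s,z)$ as coordinates.

Define $s_0,s_1$ by $\tan2s_0=\ell/4$ and $\tan s_1=\ell/2$. Outside a compact subset of the interior of $\mathcal K$, our form is $\rho_h$. Extend $h$ smoothly over $\mathcal K$, keeping its symmetry. The difference between our form and $\rho_h$ is $\sigma_3+dz\wedge\sigma_2$, with $\sigma_2,\sigma_3$ closed and compactly supported in an open $5$-ball. By the compactly supported Poincar\'e lemma, it equals $db_0$ for a form $b_0$ as in the statement.

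Finally, for $0\le s\le s_1$ put $p=t+2=\ell^{-1}\tan s$. In this range $h=h_0-\ell\mu\phi\cos s$ for all $y$. We replace it by
\[
h=h_0-\ell\mu\,\chi_0(p)\,\phi\cos s ,
\]
make the symmetric change near $s=4\pi$, and set $h=h_0$ for $s\notin[0,4\pi]$. For $0\le s\le s_1$ we then have
\[
h+h_{ss}=\frac{1-\mu\phi\chi_0''}{\ell\cos^3s}>0,\qquad \Delta h\le0,\qquad
\sin s-h_x|_{x=0}=\ell\,(p-\mu\chi_0)\cos s .
\]
The last expression is positive for $p>0$. Thus $\eta=h-h_0$ satisfies (ii)--(iv).
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

We first reduce the problem to a cylinder $Y\times[0,1]$. Suppose that a closed definite form $\bar\rho$ and a Hermitian metric are given near such a cylinder, and let $t$ be the second coordinate. Put $\theta=d^ct$ and $H=\ker dt\cap\ker\theta$. Using the gradient flow of $t$ to redefine the product structure, we may assume $\theta(\partial_t)=0$. We can write
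\[
\bar\rho=\theta\wedge\omega_1+dt\wedge\omega_2,
\]
where $\omega_1,\omega_2$ have kernel $H^\perp$. Let $\omega_3$ be the positive multiple of the fundamental form of $H$, extended with kernel $H^\perp$, such that $\omega_3^2=\omega_1^2$. The frames of $H$ in which the three forms $\omega_i$ are standard make up an $\SU(2)$-bundle. Define functions $P_2,P_3$ by
\[
(d\theta\wedge\omega_i)|_H=\tfrac12P_i\,\omega_1^2|_H,\qquad i=2,3 .
\]
Note that $P_2=Q_{\bar\rho}(dt)$. With $m$ as in Proposition \ref{prop:neck}, set
\[
D(s)=\sin s-m(s),\qquad D_*=\min_{[\pi/2,\,2\pi]}D>0 .
\]

\begin{lemma}\label{lem:prep}
Given a definite form on a closed $6$-manifold $M$, there are a decomposition $M=M_0\cup(Y\times[0,1])\cup M_1$, an exact definite form $\bar\rho$ homotopic to the given one, and a Hermitian metric, such that:
\begin{itemize}
\item[(i)] $M$ is obtained from $M_0$ by attaching handles of index at least $4$;
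\item[(ii)] $\bar\rho$ is strictly mean convex on $M_0\cup M_1$;
\item[(iii)] $0<P_2<D_*P_3$ for $t=0$, and $0<P_2<-D_*P_3$ for $t=1$;
\item[(iv)] every point of every level $Y\times\{t\}$ lies on an embedded circle in that level transverse to $H$.
\end{itemize}
\end{lemma}

\begin{proof}
A self-indexing Morse function gives a decomposition satisfying (i), in which $M_0$ and $M_1$ are handlebodies with handles of index at most $3$. Let $U$ be an open regular neighbourhood of $M_0\cup M_1$. Since $\SLC$ is $2$-connected, the given structure is trivial over $U$. Every trivialization of the tangent bundle of an open $6$-manifold is homotopic to the differential of a local diffeomorphism to $\R^6$ \cite{Phillips}. So, after a homotopy, near $M_0\cup M_1$ the form is the pull-back of $\rho_0$ by a local diffeomorphism $\zeta$ to $\C^3$. We use there the induced flat K\"ahler metric, with K\"ahler form $\omega_0$.

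A hypersurface is called $p$-convex if the sum of any $p$ of its principal curvatures is positive. By Sha's theorem \cite{Sha}, a handle of index at most $p-1$ can be attached to a domain with $p$-convex boundary, inside a Riemannian manifold, so that the boundary stays $p$-convex. After an isotopy in the flat region we may thus assume that $\partial M_0$ and $\partial M_1$ are $4$-convex. In the flat region, $P_3$ is a positive multiple of the trace of the Hessian of $t$ on $H$. Hence $P_3>0$ for $t=0$ and $P_3<0$ for $t=1$, while $P_2=0$ on both levels.

The relative $h$-principle \cite{Mayther} says in particular that a definite form which is exact near $M_0\cup M_1$ is homotopic, relative to a neighbourhood of this set, to an exact definite form on $M$. We apply it, and then add a small exact form which near $M_0\cup M_1$ is a positive multiple of $d(|\zeta|^2\omega_0)$. By \eqref{eq:lin} we obtain (ii) and (iii), for a Hermitian metric close to the flat one near $M_0\cup M_1$. These conditions are open.

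To obtain (iv), consider how $L=d\theta|_H$ changes when we add $d(\frac12f^2\sigma)$ to $\bar\rho$. At a point where $f=0$ and $df|_H=\xi$, it changes by $\xi\wedge I_\sigma\xi$, with $I_\sigma$ as in the proof of Lemma \ref{lem:curves}. For $\sigma\in\{\omega_2,\omega_3\}$ these forms span the $5$-dimensional space $\omega_1^\perp\subset\Lambda^2H^*$. By Thom's transversality theorem, after a small exact perturbation $L$ vanishes only on a submanifold of dimension one. Then $H$ has no integral $4$-manifolds. By the orbit theorem \cite{Sussmann}, any two points in a component of a level are joined by a chain of integral curves of sections $X_i$ of $H$.

Now take a vector field $V$ on the level with $\theta(V)=1$, and a short integral arc of $V$ through the given point. Join the end of the arc to its beginning by such a chain. Replace each $X_i$ by $X_i+cV$, with $c>0$ small, and adjust the beginning of the arc to close up the curve. Then $\theta$ is positive along the resulting loop, which can be smoothed and made embedded.
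\end{proof}

Fix a Riemannian metric on $Y$. By (iv) and compactness, there are finitely many solid tori $S_a\cong S^1\times D^4$ in $Y$ and closed intervals $I_a\subset[0,1]$ with two properties. First, $\theta$ is positive along the circles $S^1\times\{*\}$ at all levels $t\in I_a$. Second, the sets $(S^1\times\frac12D^4)\times I_a$ cover $Y\times[0,1]$.

\begin{lemma}\label{lem:links}
There are constants $C_k$ with the following property. For every small $r>0$ and every finite sequence $t_j\in[0,1]$, there are links $\Gamma_j\subset Y$ such that:
\begin{itemize}
\item[(a)] each component $\gamma$ of $\Gamma_j$ is $C^1$-close to a circle $S^1\times\{*\}\subset S_a$ with $t_j\in I_a$, and is transverse to $H$ at level $t_j$; when parametrized by $\theta(\dot\gamma)=1$, it satisfies $|\nabla^k\dot\gamma|\le C_kr^{-k}$ for all $k\ge0$;
\item[(b)] every point of $Y$ is within distance $C_0r$ of $\Gamma_j$;
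\item[(c)] the components of $\Gamma_j$ and of $\Gamma_{j+1}$, taken together, are at mutual distance at least $r/C_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma_j^a=S^1\times(r\mathbb Z^4\cap\frac34D^4)\subset S_a$ if $t_j\in I_a$, and $\Gamma_j^a=\emptyset$ otherwise. The union over $a$ satisfies (a) and (b). It remains to separate $\Gamma_j^a$ from the other families $\Gamma_{j'}^{a'}$ with $|j-j'|\le1$.

Cover $Y$ by balls $B(p,r)$ centred at a maximal $r$-separated set. Colour the centres, with a number of colours independent of $r$, so that centres of the same colour are at least $5r$ apart. We perform one step for each triple consisting of a colour, an index $a$ and a parity. At the $i$-th step, for each $p$ of that colour and each $j$ of that parity, we move $\Gamma_j^a$ by a diffeomorphism supported in $B(p,2r)$. In normal coordinates it is a translation of length at most $\eps_ir$ on $B(p,\frac32r)$, cut off at scale $r$.

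In $B(p,2r)$ each family is covered by $O(1/d)$ balls of radius $dr$, for $0<d<1$. So the translations which leave $\Gamma_j^a\cap B(p,r)$ within distance $dr$ of one of the other relevant families form a set of volume $O(d^{-2}d^5r^5)$. Hence some admissible translation achieves a separation $d_ir$, with $d_i>0$ depending on $\eps_i$ but not on $r$. Take $\eps_1$ small and $\eps_{i+1}\ll\min(d_i,\eps_i)$. Then later steps preserve half of each separation already achieved. They also preserve transversality and the separation within each family. The number of steps is independent of $r$, so the estimates in (a) hold.
\end{proof}

\begin{proof}[Proof of Theorem A]
Definite forms exist exactly on spin manifolds, so it suffices to prove the second assertion. We start from Lemma \ref{lem:prep} and replace $\bar\rho$ on the cylinder by a form which makes $n$ turns, with $n$ large. The $j$-th turn will be joined to the next one by necks along a link $\Gamma_j$, for $0\le j\le n-2$.

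\smallskip
\emph{Step 1: the densities of the necks.}
Let $P^0=P_3|_{t=0}$ and $P^1=-P_3|_{t=1}$, which are positive functions on $Y$. For a large integer $j_0$ define
\[
q_j=(j+1)P^0\quad(-1\le j<j_0),\qquad q_j=(n-1-j)P^1\quad(n-1-j_0\le j\le n-1).
\]
For the remaining $j$, interpolate linearly between $j_0P^0$ and $j_0P^1$. For fixed $j_0$, the functions $q_0,\dots,q_{n-2}$ are bounded in every $C^k$ norm and bounded away from zero, independently of $n$.

Let $s=2\pi j+\sigma$, with $0\le\sigma\le2\pi$ and $0\le j\le n-1$. The function $m$ is supported in $(0,4\pi)$, and $m(2\pi+\sigma)=m(2\pi-\sigma)$. Therefore
\begin{multline}\label{eq:balance}
P_2\cos s+P_3\sin s-\sum_iq_i\,m(s-2\pi i)\\
=P_2\cos\sigma+(P_3-q_j+q_{j-1})\sin\sigma+q_jD(\sigma)+q_{j-1}D(2\pi-\sigma).
\end{multline}
We claim that this has a lower bound $c_1>0$, independent of large $n$, in the following three cases.
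\begin{itemize}
\item If $j<j_0$ and $t=0$, the expression is at least $P_2\cos\sigma+P^0D(\sigma)$. This is positive by Lemma \ref{lem:prep}(iii), since $D\ge0$ on $[0,2\pi]$.
\item If $j\ge n-j_0$ and $t=1$, it is at least $P_2\cos\sigma+P^1D(2\pi-\sigma)$, which is positive for the same reason.
\item If $j_0\le j<n-j_0$ and $t$ is arbitrary, the last two terms add up to at least $j_0D_*\min(P^0,P^1)$, and $|q_j-q_{j-1}|\le1$ for large $n$. So it suffices to fix $j_0$ large enough.
\end{itemize}

\smallskip
\emph{Step 2: scaling limits.}
The construction depends on $R\gg1$, $\eps\ll1$ and $n\gg1$, chosen in this order. Translate the curve $(T_0,W_0)$ so that it passes through the origin at $s=s_0$; this does not change $\rho_{h_0+\eta}$. At $s=2\pi n-s_0$ it passes through a point $(\delta^{-1},0)$, with $\delta^{-1}=2n+O(1)$. Put
\[
r=\eps\sqrt\delta,\qquad t_j=j/n,
\]
and take the links $\Gamma_j$ of Lemma \ref{lem:links}. As $\SU(2)$ is connected, we can fix on each $S_a\times I_a$ a frame $(e_1,\dots,e_4)$ of $H$ in which the $\omega_i$ are standard. Parametrize each component $\gamma$ of $\Gamma_j$ so that $\theta(\dot\gamma)=\delta$ at level $t_j$, and set
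\[
\iota_\gamma(y,z)=\exp_{\gamma(z)}\Bigl(r\sum y^ie_i\Bigr).
\]

Consider a sequence $n\to\infty$, with indices $j$ and points $p\in Y$ depending on $n$. At $(p,t_j)$ take a standard frame of $H$ and a bounded vector $e_5\in T_pY$ with $\theta(e_5)=1$. Use the coordinates
\[
(y,z,t')\longmapsto\Bigl(\exp_p\bigl(r\textstyle\sum y^ie_i+\delta ze_5\bigr),\ t_j+\delta t'\Bigr).
\]
We have $r^2/\delta=\eps^2$ and $\delta/r\to0$. By Taylor expansion, along a subsequence and smoothly on compact sets, the forms $r^{-2}\omega_i$ converge to the standard forms on $\R^4$, and
\[
\delta^{-1}\theta\longrightarrow\Theta=dz+\eps^2\lambda .
\]
Here $\lambda$ is a $1$-form on $\R^4$ with linear coefficients, bounded independently of $R$ and $\eps$, and $d\lambda$ is the value of $d\theta|_H$ at the limit of $(p,t_j)$. In particular
\begin{equation}\label{eq:Theta}
d\Theta\wedge\omega_1=0,\qquad *(d\Theta\wedge a_s)=\eps^2(P_2\cos s+P_3\sin s).
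\end{equation}

By Lemma \ref{lem:links}(a), the $k$-th derivative of $y$ along a curve $\gamma$ is $O((\delta/r)^k)$, and the derivative of $z$ tends smoothly to $1$. So, along a further subsequence, the links with indices near $j$ converge to unions of lines $\{y=y_\gamma\}$. The maps $\iota_\gamma$, with a suitable origin for the parameter, converge to maps
\[
(y,z)\longmapsto(y_\gamma+Ay,\ z+f(y)),\qquad A\in\SU(2).
\]
If $p\in\gamma\subset\Gamma_j$ and we use the frame of $\gamma$, this limit is the identity. By (b), (c) and uniform transversality, there is a constant $C$, independent of $R$ and $\eps$, such that the points $y_\gamma$ of one link are $C$-dense in $\R^4$, and those of two consecutive links are $C^{-1}$-separated. Each $\gamma$ is a graph over $S^1$ in its solid torus, so it contributes at most one line. Since the sequence was arbitrary, all the $\iota_\gamma$ are embeddings on $\{|y|\le2R\}$ for large $n$.

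\smallskip
\emph{Step 3: definition of the form.}
Fix a radial bump function $\chi_1\ge0$ on $\R^4$ which is positive on $\{|y|\le2C\}$. Transplant it by the maps $\iota_\gamma$ and sum over $\gamma\subset\Gamma_j$. This gives a function $\Xi_j$ on $Y$, positive for large $n$. For $\gamma\subset\Gamma_j$ define positive functions $v_\gamma,w_\gamma$ by
\[
v_\gamma(z)=\int_{\R^4}\frac{\chi_1(y)\,dy}{\Xi_j(\iota_\gamma(y,z))},\qquad
w_\gamma(z)^2=\frac{\eps^2}{4\pi^2}\,q_j(\gamma(z))\,v_\gamma(z).
\]
In a scaling limit $q_j$, $v_\gamma$ and $w_\gamma$ become constants. The $v_\gamma$ become the integrals of the members of a partition of unity on $\R^4$, supported in balls of fixed radius about the $y_\gamma$. In particular $w_\gamma$ is comparable to $\eps$.

Let $G_1$ be a smooth radial function on $\R^4$, equal to $-|y|^{-2}$ for $|y|\ge1$, and put $G(y)=R^{-2}G_1(y/R)$. Then $\Delta G$ is supported in $\{|y|\le R\}$, has integral $4\pi^2$, and has gradient $O(R^{-5})$. Comparing the following sum with this integral, we get in every scaling limit
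\begin{equation}\label{eq:riemann}
\sum_{\gamma\subset\Gamma_j}w_\gamma^2\,\Delta G(y-y_\gamma)=\eps^2\bigl(q_j+O(1/R)\bigr),
\end{equation}
with a uniform implied constant.

Let $\chi_2$ be a radial cut-off function, equal to $1$ on $\{|y|\le R\}$ and supported in $\{|y|<2R\}$. For $\gamma\subset\Gamma_j$ define, in the coordinates $\iota_\gamma$,
\begin{align*}
\eta_\gamma&=\chi_2(y)\Bigl(\eta(y/w_\gamma,\,s-2\pi j)+w_\gamma^2\,m(s-2\pi j)\,G(y)\Bigr),\\
b_\gamma&=r^2\delta\,w_\gamma^2\,\pi_\gamma^*b_0,\qquad\text{where}\quad \pi_\gamma(y,s,z)=(y/w_\gamma,\,s-2\pi j,\,z).
\end{align*}
The form $b_\gamma$ is well defined because $b_0$ is invariant in $z$. We call $\pi_\gamma^{-1}(\mathcal K)$ the core of $\gamma$. On $Y\times[s_0,2\pi n-s_0]$ put $h=h_0+\sum_\gamma\eta_\gamma$, and define $(T,W)$ by \eqref{eq:support}. Let $\Phi(p,s)=(p,\delta T(p,s))$. Since $T-T_0$ is bounded independently of $n$, the map $\Phi$ takes values in a small neighbourhood of the cylinder. Set
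\[
\rho=\Phi^*\bar\rho+d\bigl(\delta W\,\Phi^*\omega_3\bigr)+\sum_\gamma db_\gamma .
\]
This is a closed $3$-form.

\smallskip
\emph{Step 4: positivity.}
In a scaling limit, with $s$ shifted by $2\pi j$, the forms $(r^2\delta)^{-1}\rho$ converge smoothly on compact sets. The limit $\rho_\infty$ is the form \eqref{eq:ansatz} built from $\Theta$ and the limit of $(T,W)$, plus terms supported in the cores. We show that, for suitable $R$ and $\eps$, every such $\rho_\infty$ is strictly mean convex. It then follows that $\rho$ is strictly mean convex for large $n$: otherwise, take a limit centred at points where this fails.

By Proposition \ref{prop:neck}(ii), $\eta_\gamma$ is $O(\eps^2)$, with all derivatives, where $|y-y_\gamma|\ge(2C)^{-1}$. It is $O(\eps^4)$ where $|y-y_\gamma|\ge R$, because there $G$ cancels the leading term of $\eta$. These estimates depend on $R$, but not on the limit considered. At a given $s$ only two consecutive links contribute, so at most one contributing line is closer than $(2C)^{-1}$ to a given point.

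On the core of $\gamma$, centre the limit at a point of $\gamma$. Substitute $w_\gamma y$ for $y$ and divide $\rho_\infty$ by $w_\gamma^2$. The result differs from $\rho_{h_0+\eta}+db_0$ by $O(\eps^2)$ in $C^1(\mathcal K)$. By Proposition \ref{prop:neck}(iii), it is strictly mean convex for small $\eps$.

Outside the cores we use Lemma \ref{lem:curves}. Proposition \ref{prop:neck}(iii) and the estimates above give $h+h_{ss}>0$ for small $\eps$. For $\gamma\subset\Gamma_i$ they also give
\[
-\Delta\eta_\gamma\ge-w_\gamma^2\,m(s-2\pi i)\,\Delta G(y-y_\gamma)-O(\eps^4).
\]
Combining this with \eqref{eq:Theta}, \eqref{eq:riemann} and the lower bound for \eqref{eq:balance}, we find
\[
*(d\Theta\wedge a_s)-\Delta h\ \ge\ \eps^2\bigl(c_1-C'/R\bigr)-C_R\,\eps^4,
\]
where $C'$ is independent of $R$ and $\eps$, and $C_R$ is independent of $\eps$. The three cases of Step 1 suffice here, since $t_j\to0$ if $j<j_0$ and $t_j\to1$ if $j\ge n-j_0$. The right-hand side is positive if we take $R$ large and then $\eps$ small. By \eqref{eq:diag}, $\rho_\infty$ is strictly mean convex.

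\smallskip
\emph{Step 5: conclusion.}
Near $s=s_0$ and $s=2\pi n-s_0$ all the $\eta_\gamma$ and $b_\gamma$ vanish. At these two values $W=0$, and $\delta T$ equals $0$ and $1$ respectively. So $\rho$ induces the same $3$-forms on the two boundary components as $\bar\rho|_{M_0}$ and $\bar\rho|_{M_1}$. Across the first corner, $\alpha|_H$ jumps from $a_0$ to a positive multiple of $a_{s_0}$. Across the second, it jumps from a positive multiple of $a_{-s_0}$ to $a_0$. Both segments are positive paths. Lemma \ref{lem:corner} gives a strictly mean convex closed form on $M$, again denoted by $\rho$, which equals $\bar\rho$ on $M_0$ minus a collar.

By Lemma \ref{lem:prep}(i), the restriction $H^3(M,\R)\to H^3(M_0,\R)$ is injective, so $\rho$ is exact. The bundle of definite forms has fibre $\mathrm{GL}^+(6,\R)/\SLC\simeq\mathbb{RP}^7$, whose homotopy groups vanish in degrees $4$, $5$ and $6$. Hence $\rho$ is homotopic to $\bar\rho$.

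Finally, let $\sigma$ be any closed $3$-form. For a large constant $\Lambda$, the form $\Lambda\rho+\sigma=\Lambda(\rho+\Lambda^{-1}\sigma)$ is strictly mean convex, is homotopic to $\rho$, and represents $[\sigma]$.
\end{proof}

\begin{remark}
The homotopy in Theorem A cannot in general be $C^0$-small. A closed form $C^0$-close to the flat one on $T^6$ is tamed by the standard symplectic form, so it is not mean convex. Theorem A shows that tamed and strictly mean convex structures can nevertheless share both their homotopy class and their cohomology class.
\end{remark}

\section{Proof of Theorem B}\label{sec:B}

A positive $(2,2)$-form is the square of a unique positive $(1,1)$-form \cite{Michelsohn}. So a strictly mean convex closed form $\rho$ belongs to a unique $\SU(3)$-structure with $d\hat\rho=\nu_0\,\omega^2$ for a positive function $\nu_0$, and $\det Q_\rho=8\nu_0^3$. If $\nu_0$ is constant, then $d\omega^2=0$ and the structure is double. We therefore have to make $\det Q_\rho$ constant. The essential point in the next lemma is that $\eps_0$ does not depend on $\rho$.

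\begin{lemma}\label{lem:det}
There is a universal constant $\eps_0>0$ with the following property. Let $\rho$ be a strictly mean convex closed form on a closed $6$-manifold $M$, and let $f$ be a smooth function with $|f|\le\eps_0$. Then there are smooth strictly mean convex closed forms $\rho'$, cohomologous to $\rho$ and arbitrarily $C^0$-close to it, such that
\[
\log\det Q_{\rho'}=\log\det Q_\rho+f+\mathrm{const}.
\]
\end{lemma}

\begin{proof}
In this proof $\omega$ is the positive $(1,1)$-form with $d\hat\rho=\frac12\omega^2$, $g$ is its metric and $\nabla$ is a Hermitian connection. We identify real $(2,2)$-forms with Hermitian matrices, so that $\frac12\omega^2$ is the identity. For large $N$, let $\|\cdot\|_k$ be the $C^{k,1/2}$ norm in which each derivative is weighted by $N^{-1}$, and the H\"older seminorm by a further $N^{-1/2}$. Constants in terms $O(1/N)$ may depend on all the data. All other constants are universal, provided that $N$, which is chosen last, is large enough.

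For a real $(1,1)$-form $B$ put $\rho_B=\rho+N^{-2}dB$ and
\[
\mathcal DB=N^{-2}\sum_{i,k}e^i\wedge(e^k)^c\wedge\nabla^2_{ik}B,
\]
where $(e^i)$ is an orthonormal coframe. For $\|B\|_2$ below a universal bound, $\rho_B-\rho$ is $O(1/N)$ in $C^0$. The variation formula of Section \ref{sec:prelim} gives $d\hat\rho_B=d\hat\rho+\mathcal DB+O(1/N)$. So $\rho_B$ is strictly mean convex, and
\begin{equation}\label{eq:logdet}
\log\det Q_{\rho_B}-\log\det Q_\rho=\log\det(1+\mathcal DB)+O(1/N).
\end{equation}
The error is estimated in $\|\cdot\|_0$, together with its first two derivatives with respect to $B$. Note that $\tr(\xi\wedge\xi^c\wedge\omega)=2|\xi|^2$.

Take a fine triangulation of $M$. For $1\le j\le7$, let $U_j$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $(j-1)$-simplices. These sets cover $M$, and each is a disjoint union of small contractible sets. Choose functions $\chi_j$ supported in $U_j$ with $\sum\chi_j^2=1$, and functions $f_j$ on $U_j$ with $\bigl||df_j|-j\bigr|<\frac14$. In a unitary coframe on $U_j$ with $e^5$ proportional to $df_j$, let $\sigma_j=\sqrt2\,|df_j|^{-2}(e^{12}-e^{34})$. The matrix $\Pi_j=-df_j\wedge d^cf_j\wedge\sigma_j$ satisfies $\tr\Pi_j=0$ and $\tr\Pi_j^2=4$. Put
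\[
A=\sum_j\chi_j\cos(Nf_j)\,\sigma_j,\qquad \Pi=\sum_j\chi_j\cos(Nf_j)\,\Pi_j,\qquad V=\tfrac12\tr\Pi^2 .
\]
Then $\mathcal DA=\Pi+O(1/N)$. The function $V-1$ is a combination of the $\cos(2Nf_j)$ and the $\cos N(f_i\pm f_j)$, $i\ne j$, with bounded coefficients independent of $N$. Each phase $\varphi=2f_j$ or $f_i\pm f_j$ has $|d\varphi|\ge\frac12$. Dividing each term by $-2|d\varphi|^2$, we obtain a function $w$ with
\[
\tr\mathcal D(w\omega)=V-1+O(1/N).
\]
The norms $\|A\|_2$ and $\|w\|_2$ are universally bounded.

Let $\Lambda$ be large and then $\eps$ small, both universal. For a function $u$ with $\|u\|_2\le1$, define
\begin{gather*}
B(u)=\eps(1+u)A+\eps^2(1+u)^2w\,\omega+\eps\Lambda u\,\omega,\\
\mathcal G(u)=\eps^{-1}\bigl(\log\det Q_{\rho_{B(u)}}-\log\det Q_\rho\bigr).
\end{gather*}
Expanding \eqref{eq:logdet} to second order and absorbing the terms $O(1/N)$, we get
\[
\mathcal G(0)=\eps(V-1)-\eps V+O(\eps^2)=-\eps+O(\eps^2).
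\]
The linearization of $\mathcal G$ at $0$ is the second-order differential operator
\[
\mathcal Lv=\tr\Bigl[\bigl(1+\mathcal DB(0)\bigr)^{-1}\,\mathcal D\bigl(v\,(A+2\eps w\omega+\Lambda\omega)\bigr)\Bigr]+O(1/N).
\]
With respect to the metric $N^2g$, its coefficients are bounded in $C^{0,1/2}$, and its symbol is $(2\Lambda+O(1)+O(\Lambda\eps))|\xi|^2$. We fix $\Lambda$ so that $\mathcal L$ is uniformly elliptic for small $\eps$; the same then holds for the linearization at every $u$ in the unit ball. The coefficient of order zero is
\[
\mathcal L1=-\eps\tr\Pi^2+2\eps(V-1)+O(\eps^2)=-2\eps+O(\eps^2)\le-\eps .
\]
By the maximum principle and the Schauder estimates on $(M,N^2g)$, the operator $\mathcal L$ is invertible and $\|v\|_2\le C\eps^{-1}\|\mathcal Lv\|_0$.

The first and second derivatives of $u\mapsto B(u)$ are $O(\eps)$ and $O(\eps^2)$ respectively. Hence the second derivative of $\mathcal G$ is $O(\eps)$, and
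\[
\|\mathcal L^{-1}d\mathcal G_u-\mathrm{id}\|\le C\|u\|_2,
\]
with $C$ independent of $\eps$. By the contraction principle, the image under $\mathcal G$ of a ball of universal radius, on which $d\mathcal G$ is invertible, contains the $\|\cdot\|_0$-ball of radius $c\eps$ about $\mathcal G(0)$. Here $c>0$ is independent of $\eps$. Fix $\eps$ so small that this image contains the ball of radius $c\eps/2$ about the constant $-\eps$, and let $\eps_0=c\eps^2/4$.

As $N\to\infty$ we have $\|f\|_0\to\sup|f|$. So for large $N$ we can solve $\mathcal G(u)=-\eps+f/\eps$. The solution is smooth by elliptic regularity, and $\rho'=\rho_{B(u)}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose a positive integer $k$ such that $f=-k^{-1}\log\det Q_\rho$ satisfies $|f|\le\eps_0$. Applying Lemma \ref{lem:det} $k$ times with this $f$, we obtain a form $\rho'$ with $\det Q_{\rho'}$ constant, and hence a smooth double structure.

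It remains to arrange analyticity. In the last application of the lemma, $u$ solves an elliptic equation $\det Q_{\rho_{B(u)}}=\mathrm{const}$ whose linearization is invertible. Keep $N$ fixed, and approximate the $2$-forms $A$, $w\omega$ and $\omega$ in $C^\infty$ by real analytic $2$-forms. Likewise, approximate the $3$-form from which that application starts by a cohomologous analytic one. This is done by writing it as the sum of a harmonic form, for an analytic metric, and an exact form, and approximating a primitive of the latter. By the implicit function theorem, the perturbed equation has a nearby solution. That equation is analytic and elliptic, so the solution is analytic \cite{Morrey}. The resulting $\rho'$ is analytic, and so is $\omega'$, which is determined algebraically by $\rho'$ and $d\hat\rho'$.
\end{proof}

\begin{proof}[Proof of Corollary C]
Nilmanifolds are parallelizable, hence spin. The first assertion follows from Theorems A and B. A compact real analytic half-flat manifold embeds as a hypersurface in a manifold with a torsion-free $\mathrm G_2$-structure inducing the given $\SU(3)$-structure \cite{Hitchin2,CLSS}. By \cite[Proposition 1]{Donaldson}, its mean curvature is a fixed positive multiple of $(d\hat\rho\wedge\omega)/\omega^3=\nu_0$.
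\end{proof}

\begin{remark}
The $\mathrm G_2$-structure in Corollary C is only defined on a neighbourhood of $M$. We do not know whether the forms constructed here bound closed $\mathrm G_2$-structures on compact manifolds, which is the filling problem raised in \cite{Donaldson,FinoSalvatore}.
\end{remark}

\end{document}
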